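\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm, right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{cla}{Claim}[section]

\newcommand{\rC}{\overrightarrow{C}}
\newcommand{\lC}{\overleftarrow{C}}

\begin{document}

\title{A short proof of the Ota--Sanka theorem on hamiltonian cycles in 1-tough $(K_2 \cup kK_1)$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k \geq 2$. Ota and Sanka proved that, apart from the Petersen graph, a $1$-tough $k$-connected graph with no induced $K_2 \cup kK_1$ has a hamiltonian cycle whenever its minimum degree is at least $\frac{3(k-1)}{2}$. We give a short, self-contained proof. By carrying out their count in a maximal independent set, we show that an edge of a longest cycle which avoids this set forces another such edge a third of the way round. Three such edges yield the Petersen graph.
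\end{abstract}

\section{Introduction}\label{sec:intro}

We work with finite simple graphs and follow \cite{Diestel} for standard terminology.
The minimum degree and the independence number of a graph $G$ are written $\delta(G)$ and $\alpha(G)$.
For a subgraph $H$ of $G$, the set $N_G(H)$ consists of the vertices outside $H$ with a neighbor in $H$.
The graph $K_2 \cup kK_1$ consists of one edge and $k$ isolated vertices, and $G$ is \emph{$(K_2 \cup kK_1)$-free} if none of its induced subgraphs is isomorphic to it.

A graph is \emph{hamiltonian} if some cycle passes through all its vertices.
It is \emph{$t$-tough} if deleting any vertex cut $S$ leaves at most $|S|/t$ components.
Being $1$-tough is necessary for being hamiltonian, and Chv\'atal \cite{Chvatal} conjectured that some constant toughness is sufficient for graphs on at least three vertices; see the survey \cite{Survey}.

For $(K_2 \cup kK_1)$-free graphs on at least three vertices, toughness $1$ suffices when $k=2$ \cite{LBZ}, and toughness $3$ suffices when $k=3$ \cite{HG}.
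For $k \geq 4$, Shi and Shan \cite{ShiShan} showed that toughness $4$ suffices in $2k$-connected graphs, and they proposed the following.

\begin{con}[\cite{ShiShan}]\label{con:SS}
For $k \geq 4$, all $1$-tough $2k$-connected $(K_2 \cup kK_1)$-free graphs are hamiltonian.
\end{con}

The conjecture was confirmed independently by Xu, Li and Zhou \cite{XLZ} and by Ota and Sanka \cite{OS}.
The purpose of this paper is to give a simpler proof of the theorem of Ota and Sanka.

\begin{thm}[\cite{OS}]\label{thm:main}
Suppose that $k \geq 2$ and that $G$ is a $k$-connected $(K_2 \cup kK_1)$-free graph satisfying $\alpha(G) \leq \frac{|V(G)|}{2}$ and $\delta(G) \geq \frac{3(k-1)}{2}$.
If $G$ is not hamiltonian, then $G$ is the Petersen graph.
\end{thm}

A $1$-tough graph on at least three vertices satisfies the bound on $\alpha(G)$, so Theorem \ref{thm:main} implies Conjecture \ref{con:SS}.
Ota and Sanka asked whether the degree condition can be dropped.
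Hu, Wang and Shen \cite{HWS} lowered it to $\frac{7k-6}{5}$, in a Fan-type form and with a considerably longer proof, and Sanka \cite{Sanka} removed it for $k \geq 4$ and graphs of order at least $k^2+k+1$.
We do not improve these results.

Our proof starts from the idea of \cite{OS}.
Given a longest cycle $C$ and a vertex $x$ outside it, one compares the neighborhoods of three vertices $u,v,w$ in the set formed by $x$ and the successors of its neighbors.
This gives $\deg_G(x) \leq \frac{3(k-1)}{2}$, and the difficulty lies in the case of equality.
In \cite{OS}, that case is handled by repeating the analysis for the reverse orientation of $C$, playing the two descriptions against each other, and then excluding larger $k$, long segments of $C$, and additional vertices and edges.
The proof in \cite{HWS} also uses both orientations, to pass from one segment of $C$ to the next.

The new point here is to count the non-neighbors of $u,v,w$ in a whole maximal independent set $I$.
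Equality then determines every adjacency between these three vertices and $I$, and it follows at once that the configuration repeats itself at $w$ (Claim \ref{cla:repeat}).
Only one orientation is needed, and two explicit cycles settle the case of equality.
Additional vertices and edges are excluded together, by the symmetry of the Petersen graph.

Section \ref{sec:pre} contains three elementary lemmas, and Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}.

\section{Preliminary}\label{sec:pre}

Let $C$ be an oriented cycle.
The vertex following $y$ on $C$ is $y^+$, and $S^+=\{y^+ \mid y \in S\}$ for $S \subset V(C)$.
We write $y \rC z$ for the path from $y$ to $z$ that follows the orientation, and $y \lC z$ for the one that runs against it.
For a path $Q$, its subpath from $y$ to $z$ is $yQz$.

None of the lemmas below is new, but we include their proofs.
The first is the classical argument of Chv\'atal and Erd\H{o}s \cite{CE}.

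\begin{lem}\label{lem:cycle}
Let $C$ be an oriented longest cycle of a graph $G$, let $H$ be a component of $G-V(C)$, and let $A=N_G(H)^+$.
Then $A$ is an independent set disjoint from $N_G(H)$, and no vertex outside $C$ has two neighbors in $A$.
\end{lem}

\begin{proof}
If $y,y^+ \in N_G(H)$, then a detour through $H$ lengthens $C$.
Hence $A \cap N_G(H)=\emptyset$.
Let $y,z \in N_G(H)$ be distinct, and join them by a path $P$ whose interior is nonempty and lies in $H$.
Suppose that $R$ is either an edge $y^+z^+$ or a path $y^+pz^+$ with $p \notin V(C)$.
Then $R$ avoids $H$, and the cycle $yPz \lC y^+ R z^+ \rC y$ is longer than $C$, a contradiction.
\end{proof}

The second is a path rotation in the sense of P\'osa \cite{Posa}; it is used in a similar way in \cite[Claim 3.7]{HWS}.

\begin{lem}\label{lem:path}
Let $C$ be a longest cycle of a graph $G$, let $x \notin V(C)$, and let $Q$ be a path from $x$ to $z$ with vertex set $V(C) \cup \{x\}$.
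Then $z$ is adjacent neither to $x$ nor to a vertex that immediately precedes a neighbor of $x$ on $Q$.
\end{lem}

\begin{proof}
An edge $zx$ would close $Q$ to a cycle longer than $C$.
If $y \neq x$ immediately precedes a neighbor $y'$ of $x$ and $yz \in E(G)$, then $xQyzQy'x$ is such a cycle.
\end{proof}

The third, a form of \cite[Lemma 2.3]{OS}, is our only use of the forbidden subgraph.

\begin{lem}\label{lem:free}
Let $A$ be an independent set of at least $k$ vertices in a $(K_2 \cup kK_1)$-free graph, and let $I \supset A$ be the set of vertices with no neighbor in $A$.
Then $I$ is independent, and every vertex outside $I$ has at most $k-1$ non-neighbors in $I$.
\end{lem}

\begin{proof}
An edge inside $I$ has no end in $A$, so together with $k$ vertices of $A$ it would induce $K_2 \cup kK_1$.
A vertex $z \notin I$ has a neighbor $a \in A$, and the edge $za$ together with $k$ non-neighbors of $z$ in $I$ would also induce $K_2 \cup kK_1$.
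\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Suppose that $G$ satisfies the hypotheses and is not hamiltonian.
Take any longest cycle $C$, orient it, and take any component $H$ of $G-V(C)$.
By Lemma \ref{lem:cycle}, the set $A=N_G(H)^+$ is independent and is separated from $H$ by $N_G(H)$, so $|A|=|N_G(H)| \geq k$.
Let $I$ be the independent set given by Lemma \ref{lem:free}.
It contains $V(H)$, and so $H$ is a single vertex $x$.
Put $d=\deg_G(x)=|A|$.

Call an edge of $C$ \emph{bad} if neither of its ends is in $I$.

\begin{cla}\label{cla:exists}
The cycle $C$ has a bad edge.
\end{cla}

\begin{proof}
A vertex outside $C$ has at most one neighbor in $A \cup \{x\}$ by Lemma \ref{lem:cycle}, and hence at least $d \geq k$ non-neighbors in $I$.
By Lemma \ref{lem:free}, it belongs to $I$.
Since $|I| \leq \frac{|V(G)|}{2}$ and $V(C) \neq V(G)$, fewer than half of the vertices of $C$ lie in $I$.
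Thus two consecutive vertices of $C$ are outside $I$.
\end{proof}

Let $uv$ be any bad edge, with $v=u^+$.
Number the neighbors of $x$ as $x_1,\ldots,x_d$ in their order on the path $v \rC u$, and put $a_i=x_i^+$.
As $u,v \notin A$, the distinct vertices $x_1,a_1,\ldots,x_d,a_d,u$ occur on this path in the order listed.

\begin{cla}\label{cla:count}
We have $v=x_1$ and $d=3r$ for some integer $r \geq 1$.
Moreover, the vertex $w=a_{2r}^+$ is outside $I$, and the non-neighbors of $v$, $u$ and $w$ in $I$ are exactly as follows:
\[
\begin{aligned}
v &: \quad a_{r+1},\ldots,a_{3r};\\
u &: \quad x,\ a_1,\ldots,a_{2r-1};\\
w &: \quad x,\ a_1,\ldots,a_{r-1},\ a_{2r+1},\ldots,a_{3r}.
\end{aligned}
\]
\end{cla}

\begin{proof}
Both $u$ and $v$ have neighbors in $A$.
Let $r$ be the largest index with $va_r \in E(G)$, and let $l$ be the smallest index with $ua_l \in E(G)$.
On the path
\[
x\, x_r \lC v\, a_r \rC u,
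\]
the vertex $a_i$ immediately precedes $x_i$ for each $i<r$.
So Lemma \ref{lem:path} gives $ux \notin E(G)$ and $l \geq r$.
Let $w=a_l^+$, which is outside $I$ because it is adjacent to $a_l$.
On the path
\[
x\, x_r \lC v\, a_r \rC a_l\, u \lC w,
\]
the vertex $a_i$ immediately precedes $x_i$ for each $i<r$ and each $i>l$.
By Lemma \ref{lem:path}, $w$ is adjacent neither to these $a_i$ nor to $x$.
We have thus found the following non-neighbors in $I$:
\[
\begin{aligned}
v &: \quad a_{r+1},\ldots,a_d && (d-r \text{ vertices});\\
u &: \quad x,\ a_1,\ldots,a_{l-1} && (l \text{ vertices});\\
w &: \quad x,\ a_1,\ldots,a_{r-1},\ a_{l+1},\ldots,a_d && (r+d-l \text{ vertices}).
\end{aligned}
\]
The three numbers add up to $2d \geq 3(k-1)$, while each of $v,u,w$ has at most $k-1$ non-neighbors in $I$.
Therefore all three lists are complete and have length $k-1$.
From $d-r=l=r+d-l$ we obtain $l=2r$ and $d=3r$.
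Finally, $x$ is absent from the list of $v$, so $vx \in E(G)$, that is, $v=x_1$.
\end{proof}

\begin{cla}\label{cla:repeat}
The edge $ww^+$ is bad, $w^+=x_{2r+1}$, and $r=1$.
\end{cla}

\begin{proof}
Since $wx \notin E(G)$, we have $w^+ \notin A$.
So if $w^+ \in I$, then $v$ is adjacent to $w^+$ by Claim \ref{cla:count}, and the cycle
\[
x\, x_r \lC v\, w^+ \rC u\, a_{2r}\, w\, a_r \rC x_{2r}\, x
\]
is longer than $C$.
Hence $ww^+$ is bad.

Apply Claim \ref{cla:count} to $ww^+$, for which the numbering of the neighbors of $x$ starts at $x_{2r+1}$.
It shows that $w^+=x_{2r+1}$ and that this vertex is adjacent to $a_{3r}$.
Also, $u$ is adjacent to $a_{2r+1}$.
If $r \geq 2$, then $2r+1<3r$, and the cycle
\[
x\, x_1 \rC x_{2r+1}\, a_{3r} \rC u\, a_{2r+1} \rC x_{3r}\, x
\]
is longer than $C$.
Hence $r=1$.
\end{proof}

Thus $d=3$.
Write $b_i$ for the vertex preceding $x_i$ on $C$.
Starting from the bad edge $b_1x_1$, we have shown that $b_1a_2 \in E(G)$, that $a_2^+=b_3$, and that $b_3x_3$ is bad.
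Applying this to $b_3x_3$, and then to $b_2x_2$, we obtain
\[
C=x_1a_1b_2\,x_2a_2b_3\,x_3a_3b_1\,x_1
\qquad\text{and}\qquad
b_1a_2,\ b_3a_1,\ b_2a_3 \in E(G).
\]
The cycle $C$, these three chords and the three edges at $x$ form a Petersen graph $P$, with outer pentagon $xx_1a_1b_2x_2$ and inner pentagram $x_3b_3a_2b_1a_3$.

Since $C$ and $H$ were arbitrary, every vertex missed by a longest cycle of $G$ has degree $3$.
As $P$ is vertex-transitive and $C$ misses $x$, every vertex of $P$ is missed by a cycle of the same length as $C$.
So all vertices of $P$ have degree $3$ in $G$, and since $G$ is connected, $G=P$.
This proves Theorem \ref{thm:main}. \qed

\end{document}
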